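\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\End}{\mathrm{End}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\bb}{\mathfrak{b}}

\title{Algebras of rank at most five and curves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an algebraically closed field of characteristic not 2, we determine which associative algebras of dimension $\leq 5$ are degree 0 endomorphism algebras of objects in the graded Fukaya category of a surface, with $\Z/2\Z$-orbifold points allowed. The quadratic dual of the Jordan plane is not of this form. This answers a question of Lekili and shows that his realization theorem in dimension 4 is sharp. In dimension 5 we list the exceptions, and obtain every other algebra from one immersed circle with a bounding cochain, as a flat deformation of the most degenerate algebra. The obstructions come from the geometry of hyperbolic triangles.
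\end{abstract}

Is every finite-dimensional algebra the endomorphism algebra, in degree 0, of an object in the Fukaya category of a surface?

Lekili \cite[Theorem 1]{Lek} obtained every algebra of rank $r\leq 4$ in this way, apart from
\[ J=k\{x,y\}/(x^2+yx,\ y^2,\ xy+yx). \]
His objects are immersed circles with bounding cochains in relative Fukaya categories. Their endomorphism algebras are flat deformations of $A_\bullet=k[x_1,\ldots,x_{r-1}]/(x_1,\ldots,x_{r-1})^2$. He asked whether $J$ can be obtained from any object at all, and proposed rank 5 as the next case. In this paper, we show that $J$ cannot be obtained, and we settle rank 5 completely.

Throughout, $k$ is algebraically closed and $\mathrm{char}\,k\neq2$. A \emph{surface} $\Sigma$ is compact and oriented, with non-empty boundary, a line field, and finitely many $\Z/2\Z$-orbifold points. Let $\mathcal W(\Sigma)$ be its split-closed partially wrapped Fukaya category, with at least one stop on each boundary component (see \cite{HKK}, and \cite{AP} for orbifolds). The Fukaya category of compact curves is a full subcategory of it. We write $\End$ for endomorphisms of degree 0, and call $A$ \emph{realizable} if $A\simeq\End(X)$ for an object $X$ of some $\mathcal W(\Sigma)$. In that case $A^{\mathrm{op}}$ is realizable, and so is $eAe$ for every idempotent $e$.

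The radical of $A$ is denoted by $\rr$. If $A$ is local, its \emph{Hilbert function} is the sequence $\dim\rr^i/\rr^{i+1}$, and $A^+$ denotes the algebra $A\oplus kw$ with $w\rr=\rr w=0$ and $w^2=0$. An algebra is \emph{monomial} if it is a path algebra modulo an ideal generated by paths.

\begin{thm}\label{main}
Let $A$ be an algebra of rank at most $5$. Call $A$ \emph{exceptional} if it is
\begin{enumerate}[label={\rm(E\arabic*)},nosep]
\item one of $J$, $J^+$ and $k\times J$, or
\item a local Frobenius algebra with Hilbert function $(1,3,1)$, or
\item a non-commutative local algebra with Hilbert function $(1,2,1,1)$, or
\item a non-monomial local algebra with Hilbert function $(1,2,2)$.
\end{enumerate}
Then $A$ is realizable if and only if it is not exceptional.

Moreover, if $A$ is not exceptional, there is an immersed circle $L$ with a bounding cochain $\bb$, in a relative Fukaya category $\mathcal F(\Sigma,D)$ without orbifold points, such that $\End(L,\bb)$ is a flat deformation of $A_\bullet$ with general member $A$.
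\end{thm}

Taking products of $J$, or of a commutative algebra in (E2), with copies of $k$ gives two sharp thresholds.

\begin{cor}
All algebras of rank $r$ are realizable if and only if $r\leq3$. All commutative algebras of rank $r$ are realizable if and only if $r\leq4$.
\end{cor}

The constructions use the combinatorial model of \cite{Lek}, together with the trefoil curve of \cite{Sei2}. The obstructions cannot come from a list of Gauss words, because a curve may have any number of crossings in other degrees. We instead straighten the curve to a hyperbolic geodesic. A non-monomial relation then gives two triangles with a common vertex, and discreteness of the fundamental group leaves very few possibilities.

Two earlier works are related. Krause \cite{Kr} showed, by combinatorics of words, that endomorphism rings of string modules form a very restricted class. Lekili and Tevelev \cite{LT} realized the Kalck--Karmazyn algebras by curves on a punctured torus.

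\section{Algebras of low rank}

Put $A_q=k\{x,y\}/(x^2,y^2,xy-qyx)$. Let $B_1$ and $B_2$ be the local algebras with Hilbert function $(1,3,1)$ and generators $x,y,w$ in which the only non-zero products of two generators are $x^2=yw$, respectively $xy=yw$. Let $B_3=k[x,y]/(xy,x^3-y^2)$.

\begin{lem}\label{list}
A non-exceptional algebra of rank $\leq5$ is monomial, or is one of
\[ A_q,\quad k\times A_q,\quad A_q^+\quad(q\neq0),\qquad M_2(k),\quad k\times M_2(k),\qquad B_1,\ B_2,\ B_3. \]
\end{lem}

\begin{proof}
The non-basic algebras are $M_2(k)$ and $k\times M_2(k)$. If $A$ is basic, not local and not monomial, its quiver has two vertices and two arrows. Two different paths of length two have the same ends only if both arrows are loops at one vertex. So $A=k\times B$, where $B$ has Hilbert function $(1,2,1)$.

For local algebras we use the classification of nilpotent algebras of dimension $\leq4$ in \cite{dG}. Hilbert function $(1,2,1)$ gives $(k[x]/x^3)^+$, $A_q$ and $J$. The non-Frobenius algebras with Hilbert function $(1,3,1)$ are $B_1$, $B_2$, and the algebras $B^+$ with $B$ in the previous sentence. The commutative algebras with Hilbert function $(1,2,1,1)$ are $(k[x]/x^4)^+$ and $B_3$. All remaining non-exceptional local algebras are monomial.
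\end{proof}

\section{Immersed Lagrangians}\label{constr}

We now construct the algebras of Lemma \ref{list}, in the model of \cite[Section 2]{Lek}. A signed Gauss word determines an immersed circle and its tubular neighborhood. The degrees of the crossings may be prescribed freely. A face can be filled in, with a weight $s_i$, whenever the line field extends over it. The $A_\infty$-products are those of \cite[Definition 3]{Lek}, plus the contributions of immersed polygons. When $\bb$ and all weights vanish, the algebra in degree 0 is $A_\bullet$.

If $\bb=0$ and there are no monogons or bigons, the family is flat and its product counts triangles. For crossings $p,q,z$ of degree 0, the three edges
\[ p^+z^+,\qquad p^-q^+,\qquad z^-q^- \]
bound a triangular face. It can be filled, and contributes $pq=\pm sz$. The same holds for the three reversed edges. Faces with no common edge do not combine into larger polygons.

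\subsection*{Monomial algebras}

Use one crossing of degree 0 for each non-zero path of positive length. In rank $\leq5$, and up to passing to the opposite of a local algebra, the non-zero paths of length $\geq2$, if there are any, form one of the following patterns.
\[
\begin{array}{l|l}
\text{paths}&\text{subwords}\\ \hline
z=pq,\ p\neq q & p^+z^+,\quad p^-q^+,\quad z^-q^-\\
x_i=x^i,\ i\leq n & x_n^-\cdots x_1^-x_1^+\cdots x_n^+\\
z=x^2,\ u=y^2 & z^-x^-x^+z^+,\quad u^-y^-y^+u^+\\
z=xy,\ u=yx & z^-y^-x^+z^+,\quad u^-x^-y^+u^+\\
z=x^2,\ u=xy & z^-x^-y^+x^+u^+z^+,\quad u^-y^-
\end{array}
\]
In rows 1, 3 and 4, fill the triangular faces, which share no edges. Row 2 is a spiral. Fill the faces between its turns, but not the central monogon. In the universal cover of the resulting annulus we see translates of a single arc, with one triangle $x_ix_j=\pm x_{i+j}$ whenever $i+j\leq n$. Row 5 is the triangle for $x^2=z$, with one corner cut off by a further strand. Fill both pieces. The polygons are then the two required triangles and one quadrilateral.

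For each remaining arrow $w$, take the subwords $w^+$ and $w^-$. Assign the letter $w^+$ to the vertex at the left end of the path $w$, and $w^-$ to the vertex at its right end. All letters of one subword belong to one vertex. Number the vertices $0,\ldots,d$, and let $W_v$ be the concatenation of the subwords belonging to $v$. Take the word and bounding cochain
\[ 1^-W_11^+\ \cdots\ d^-W_dd^+\ W_0,\qquad \bb=t(\bar w_1+\cdots+\bar w_d), \]
with $|w_v|=0$, and give every filled face the weight $t$.

The proof of \cite[Proposition 6]{Lek} does not depend on the order of the letters within $W_v$. It shows that $\mathfrak m_1^{\bb}=0$, and that the $w_v/t$ are orthogonal idempotents acting on the paths as they should. Our filled faces avoid the base point and have no corner at any $w_v$. So they add only the listed products, and the fibre at $t\neq0$ is $A$.

\subsection*{The algebras $B_1$, $B_2$, $B_3$}

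Here $\bb=0$. For $B_1$ and $B_3$, take the following words, with all degrees 0:
\[ w^-z^-x^-x^+z^+y^+w^+y^-,\qquad\qquad x_3^-x_2^-x_1^-x_1^+x_2^+x_3^+y^+y^-. \]
In the first, fill the triangles for $x^2=z$ and $yw=z$. In the second, fill the spiral and the triangle for $y^2=x_3$. In each case the two filled regions share no edge.

Next recall the trefoil $1^-2^+3^-1^+2^-3^+$ of \cite{Lek}, with $|w_1|=|w_3|=1$ and $|w_2|=0$. Filling its two triangles gives $\bar w_3\bar w_1=s_1w_2$ and $\bar w_1\bar w_3=s_2w_2$, and hence the algebras $A_q$. Separate the two triangles at the first crossing, so that the second triangle has its own crossing $4$, with $|w_4|=1$. The word becomes $4^-2^+3^-4^+1^+2^-3^+1^-$. The products become $\bar w_3\bar w_1=s_1w_2$ and $\bar w_4\bar w_3=s_2w_2$, which gives $B_2$.

\subsection*{The algebras $A_q^+$}

The trefoil, with its triangles filled, lies on a pair of pants. Draw this as a thickened theta graph, with a triangle at each vertex. Each band carries two strands, which cross once. In the band containing $w_2$ the corner of the triangles has degree 1, so the gradings of the two strands differ by one.

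Plumb this band with itself once, away from its crossing. This creates a new handle and four new crossings. The generators from the first passage to the second have degrees $d-1,d,d,d+1$, where $d$ can be chosen freely when we extend the line field. Take $d=-1$. The generators in the reverse direction have degrees $3,2,2,1$, so exactly one new generator $w$ has degree 0.

Two lifts of the curve to the universal cover still meet at most once, so there are no bigons. The cohomology class dual to the new handle grades the algebra, with $w$ of weight 1 and the old generators of weight 0. Hence the old products are unchanged, $w^2=0$, and $w$ is annihilated by the old radical. One triangle is still a single face, and its weight lets us choose $q$.

\subsection*{The algebras $k\times A_q$ and $k\times M_2(k)$}

By \cite{Lek}, $M_2(k)$ is the general member of the family on $1^+2^+3^+1^-2^-3^-$ with $\bb=t_2\bar w_2$ and $s_1+s_2t_2^2=0$. In this family and in the trefoil family, the base point has the face of weight $s_1$ on one side and an unfilled face on the other.

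Insert a small loop on the unfilled side, as two adjacent letters $4^\pm4^\mp$ at the start of the word. Put $|w_4|=0$, leave the new monogon unfilled, and add $t\bar w_4$ to $\bb$. The face of weight $s_1$ gains a corner $\bar w_4$, and no polygon has a corner $w_4$.

In \cite[Definition 3]{Lek}, the terms pairing $4^+$ and $4^-$ with another letter cancel. It follows that $w_4$ is closed, and that one of $\pm w_4/t$ is an idempotent annihilating the other non-unit generators. Modulo $w_4$, the differential and the product are the old ones with $s_1$ replaced by $\pm ts_1$. For a suitable sign, we obtain flat families with general members $k\times A_q$ and $k\times M_2(k)$ by taking
\[ (s_1,s_2)=(t,\pm qt^2),\qquad\text{respectively}\qquad (s_1,s_2,t_2)=(\pm t^2,t,t). \]

\medskip
This proves the last assertion of Theorem \ref{main}. All these algebras also come directly from objects of $\mathcal W(\Sigma)$. When $\bb=0$, non-zero weights can be traded for a rank one local system, because $\Sigma$ has boundary. For a monomial algebra, close up each $W_v$ separately and take the direct sum of the resulting curves. The remaining cases are direct sums with, or of, embedded circles.

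\section{Geodesics and triangles}

Give the interior of $\Sigma$ a complete hyperbolic metric without cusps, and write it as $\HH/G$. The group $G$ is a free product of copies of $\Z$ and $\Z/2\Z$. Each non-trivial element is hyperbolic or a half-turn. A \emph{centre} is the fixed point of a half-turn in $G$.

Identify the universal cover of $\partial\HH$ with $\mathbb R$, with deck transformation $+1$. A graded geodesic is then a pair $\alpha<\beta<\alpha+1$, and its shift is $(\beta,\alpha+1)$. We write $m\prec m'$ if the two geodesics cross and the generator from $m$ to $m'$ has degree 0. This means that
\begin{equation}\label{prec}
\alpha<\alpha'<\beta<\beta'<\alpha+1 .
\end{equation}
The line field makes $G$ act on graded geodesics. Orient each of them from $\alpha$ to $\beta$. Call $g\in G$ \emph{even} or \emph{odd} according as it preserves or reverses these orientations. Parity is a homomorphism, and half-turns are odd.

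The next statement is the standard description of $\mathcal W(\Sigma)$, in the form that we need.

\begin{prop}\label{model}
Let $X$ be indecomposable. There are a graded geodesic $\ell$, whose stabilizer $\Gamma$ is $1$, $\Z/2\Z$, $\Z$ or $D_\infty$, and an indecomposable representation $V$ of $\Gamma$, with the following property. Induce $V$ to a family $(V_m)_{m\in G\ell}$. Then $\End(X)$ consists of the $G$-invariant families of maps $V_m\to V_{m'}$, indexed by the pairs with $m=m'$ or $m\prec m'$. They multiply like matrices, up to signs, with entries at all other pairs discarded.
\end{prop}

\begin{proof}
Without orbifold points, every object is a direct sum of graded arcs and closed curves with indecomposable local systems \cite[Theorem 4.3]{HKK}. Represent these by geodesics. Morphisms and products are computed from crossings and triangles in the universal cover (see \cite{OPS} and \cite[Section 13]{Sei1}). A boundary morphism of degree 0 between the two ends of an arc is turned into a crossing by placing the ideal endpoints in the crossed order. In all other cases we use the uncrossed order.

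With orbifold points, $X$ is a $\Z/2\Z$-equivariant object on a smooth double cover, and $\End(X)$ is the algebra of invariants \cite{AP}. Let $\varphi$ be the equivariant structure, and let $\varphi_0$ be its part given by maps of local systems. The other morphisms form a nilpotent ideal. So $\varphi_0$ is also an equivariant structure, and $\frac12(1+\varphi_0^{-1}\varphi)$ identifies the two. Thus $X$ is a $G$-equivariant family of vector spaces on a set of graded geodesics. As $X$ is indecomposable, this set is one orbit.
\end{proof}

From now on $A=\End(X)$ is local of rank $\leq5$, and a \emph{line} is a member of $G\ell$. Let $T$ be the shortest translation length in $\Gamma$, with $T=\infty$ if $\Gamma$ is finite. Centres on a line are at least $T/2$ apart. Reversing the orientation of $\Sigma$ replaces $A$ by $A^{\mathrm{op}}$, so every statement below has a \emph{mirror image}.

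A \emph{type} is a $G$-orbit of pairs of lines $m\prec m'$. The angle between the two oriented lines of a type $p$ is denoted by $\theta_p\in(0,\pi)$. A type is \emph{pinned} if its lines cross at a centre. The centres on $\ell$ form at most two $\Gamma$-orbits, and different lines through one centre use different orbits. So at most two lines pass through a centre, and at most one type is pinned. If there is a pinned type, then $\Gamma=D_\infty$.

A \emph{chain} is a sequence of lines $m_0\prec\cdots\prec m_j$ with $m_0\prec m_j$. By \eqref{prec}, a subsequence of a chain is a chain, and a chain may be substituted for one step of another. A \emph{triangle} of type $(p,q;z)$ is a chain $(\ell,m,\ell')$ whose steps have types $p,q$, and in which $(\ell,\ell')$ has type $z$. We allow the three lines to be concurrent. We call $p,q$ its \emph{inputs}, $z$ its \emph{output}, and $\ell\cap\ell'$ its \emph{apex}. The side on $m$ is the \emph{base}, and the other two sides are the \emph{legs}. The interior angles are $\theta_p,\theta_q,\pi-\theta_z$. Hence
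\[ \theta_z\geq\theta_p+\theta_q, \]
and the type determines the shape. Let $I(\ell,\ell')$ be the set of all such middle lines $m$. Two members of $I(\ell,\ell')$ that cross form a chain together with $\ell$ and $\ell'$.

\begin{lem}
If $\dim V\geq2$, then $A$ is monomial.
\end{lem}

\begin{proof}
Put $d=\dim V$. The group $\Gamma$ is infinite, and $\End_\Gamma(V)$ is a truncated polynomial ring. It equals $k$ only if $\Gamma=D_\infty$ and $d=2$. An unpinned type adds $d^2$ to the rank. A pinned type adds at least $\lfloor d^2/2\rfloor$, because the two eigenspaces of a half-turn on $V$ differ in dimension by at most 1. So either there are no types, or $\End_\Gamma(V)=k$ and there is one type. In the second case there are no triangles, and $\rr^2=0$.
\end{proof}

We may therefore assume that $\dim V=1$. A pinned type may fail to carry an invariant element, because of a sign. We then call it the \emph{ghost}, and denote it by $\omega$. All other types are \emph{genuine}. The genuine types form a basis of $\rr$, so there are at most four of them. An \emph{arrow} is a genuine type that does not lie in $\rr^2$.

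We use two elementary constructions.

\smallskip\noindent\emph{Sliding.} Take a side of a triangle, lying on a line $\lambda$. Move one of the other two lines by an element of the stabilizer of $\lambda$. If this shortens the side, we get a new triangle, all of whose sides are shorter. The two vertices on $\lambda$ keep their types, and the interior angle at the third vertex increases. We can slide whenever the side has a centre in its interior or is longer than $T/2$.

\smallskip\noindent\emph{Strips.} Suppose that $u\in G$ and $u\ell$ crosses $\ell$. Then $u$ is hyperbolic, and $\ell$ lies on one side of its axis. Parametrize the boundary arc on that side counterclockwise by $\mathbb R$, so that $u$ acts by $t\mapsto t\pm1$. If $\ell\prec u\ell$, then \eqref{prec} leaves two possibilities.
\begin{itemize}[nosep]
\item The element $u$ is odd, acts by $t\mapsto t-1$, and shifts the grading by one. Then $\ell\not\prec u^2\ell$.
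\item The element $u$ is even, acts by $t\mapsto t+1$, and does not shift the grading.
\end{itemize}
In the second case we speak of the \emph{strip} of $u$. We write its geodesics as intervals, directed from left to right, with $\ell=[0,N]$. Then $[e,f]\prec[e',f']$ exactly when $e<e'<f<f'$.

\subsection*{Triangles do not cancel}

If $u$ maps a line to a line crossing it at $O$, put $\Lambda(u)=d(O,uO)$.

\begin{lem}\label{trace}
Let $O$ be a vertex of a non-degenerate triangle, and let $\rho$ be half the perimeter minus the opposite side. Orient the two lines through $O$ along the boundary of the triangle. Suppose that $u\in G$ maps one of them to the other, preserving these orientations. Then $2\rho<\Lambda(u)$. Consequently $\rho<T/4$.
\end{lem}

\begin{proof}
Let $\phi$ be the interior angle at $O$, and let $r$ be the inradius. Then $\tan(\phi/2)\sinh\rho=\tanh r<1$, so $\sin(\phi/2)\cosh\rho<1$. The element $u$ is a translation by $\Lambda(u)$ along the first line, followed by a rotation by $\pi-\phi$ about $O$. It is hyperbolic, so
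\[ |\mathrm{tr}\,u|=2\sin(\phi/2)\cosh(\Lambda(u)/2)>2. \]
This proves the first claim. If $T<\infty$, composing $u$ with a translation makes $\Lambda(u)\leq T/2$.
\end{proof}

\begin{cor}\label{nocancel}
\begin{enumerate}[(a),nosep]
\item If $\Gamma$ contains a half-turn, all sides are shorter than $T/2$. In particular, two members of $I(\ell,\ell')$ never differ by a non-trivial translation along $\ell$ or $\ell'$.
\item If two different triangles of the same type share a vertex, in the same position, then that vertex is pinned.
\item For genuine $p,q,z$, the coefficient of $z$ in $pq$ is non-zero if and only if there is a triangle of type $(p,q;z)$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Lemma \ref{trace} applies at every vertex, and each side is a sum of two of the numbers $\rho$.

(b) The triangles are congruent, so the half-turn of $\HH$ about the common vertex exchanges them. Their third lines differ by an element $h$ of the stabilizer of one common line, and by an element $h'$ of the stabilizer of the other. If $h$ or $h'$ is a half-turn, the vertex is pinned. Otherwise $h$, $h'$ and $h^{-1}h'$ are translations by twice the three sides. All sides then lie in $\frac T2\Z$, so $\rho\geq T/4$ at each vertex. But Lemma \ref{trace} applies at some vertex: if $\Gamma=\Z$, orient the lines invariantly, and take two sides that both follow or both oppose the boundary orientation.

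(c) By (b), there is one triangle over a given apex, unless $z$ is pinned. In that case there are two, which contribute equally.
\end{proof}

\subsection*{Squares}

A \emph{square} of $x$ is a triangle $(\ell,m,\ell')$ with both inputs $x$. Choose $g\in G$ with $g(\ell,m)=(m,\ell')$. Since $\ell\prec g^2\ell$, the element $g$ is even. So \emph{a pinned type has no square}, for otherwise we could change the parity of $g$.

In the strip of $g$, write $\ell=[0,N]$, and let $n\geq2$ be the largest integer below $N$. For $0<|i|\leq n$ put $O_i=\ell\cap g^i\ell$. For $i>0$ let $x_i$ be the type of $(\ell,g^i\ell)$. The lines $g^i\ell$ are tangent to a convex curve, so no three are concurrent.

\begin{lem}\label{square}
\begin{enumerate}[(a),nosep]
\item Every chain with all steps of type $x$ is a translate of some $(\ell,g\ell,\ldots,g^j\ell)$. There is no centre on the segment $[O_{1-n},O_{n-1}]$. In particular, for $i<n$ the type $x_i$ is genuine and is a multiple of $x^i$.
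\item Let $(\ell,m,g^j\ell)$ be a triangle of type $(x,y;x_j)$ with $y\neq x_{j-1}$. Then $j=n$ and $m=\sigma g\ell$ for a half-turn $\sigma\in\Gamma$. The centre of $\sigma$ lies on a geodesic $[t,t+1]$ with $N-1<t<n$, and $m\subset[t,t+1]\subset g\ell$ as intervals. This centre lies strictly between $O_{n-1}$ and $O_n$ (the \emph{near case}), or beyond $O_n$ (the \emph{far case}).
\item If a centre lies strictly between $O_{n-1}$ and $O_n$, then sliding $(\ell,g^{n-1}\ell,g^n\ell)$ about it gives a triangle $(x_{n-1},q;x_n)$ with $\theta_q>\theta_x$ and $q$ not pinned.
\item In the far case, $I(\ell,g^n\ell)$ contains lines $m'$ and $\sigma m'$ such that $(\ell,m')$ has type $y$. Neither of them is a subinterval of $m$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\Gamma=1$ there is nothing to prove.

\emph{Suppose that $\Gamma=\langle\gamma\rangle\simeq\Z$.} The group $K=\langle g,\gamma\rangle$ is non-abelian and consists of even elements. So it is free on $g,\gamma$, and $\HH/K$ is a one-holed torus or a pair of pants. A primitive element of $K$ is determined up to conjugacy by its homology class \cite{OZ}, and on the torus it is a simple curve. Hence $\HH/K$ is a pair of pants.

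Choose loops $a,b$ around two holes, with $ab$ a figure-eight, so that $\gamma$ is conjugate to a positive word in $a$ and $b$. Suppose it has $i$ letters $a$ and $j$ letters $b$; these numbers are coprime. Draw this word on the train track formed by the two tangent loops. Exchanging the two outgoing branches at the switch turns the pants into the torus, where the curve is embedded. So on the pants there is one crossing for each pair of strands leaving the switch along different branches. This makes $ij$ crossings.

Winding number along the track is a homomorphism $\nu\colon K\to2\Z$. At a crossing of $\ell$ with $w\ell$, one generator has degree $\pm\nu(w)$ and the other has odd degree. Since $\nu(\gamma)=0$ and $x$ has degree 0, we get $\nu=0$. Thus all $ij$ crossings give types, and these are different for $G$ because $\Gamma\subset K$. Hence $ij\leq4$, and we may assume $j=1$.

The curve is now the spiral $a^ib$, all of whose triangles come from one strip. It is the strip of $g$, since $g$ generates $H_1(K)/\gamma$. All triangles in (a) and (b) consist of $K$-translates of $\ell$. So (a) holds, and (b)--(d) are vacuous.

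\emph{Suppose that $\Gamma$ contains a half-turn.} Any square beginning with $(g^{-1}\ell,\ell)$ ends with $hg\ell$ for some $h\in\Gamma$. If $h$ were a half-turn, $hg$ would be odd, and Corollary \ref{nocancel}(a) excludes translations. So $h=1$, which proves the first claim of (a).

Let $\sigma\in\Gamma$ be a half-turn. The element $g^{-1}\sigma$ maps $\ell$ to a line crossing it, so it has a fixed point $t$ on $\partial\HH$. The geodesic from $t$ to $\sigma t=gt$ passes through the centre of $\sigma$. It is therefore an interval $[t,t+1]$ crossing $\ell$, so $N-1<t<N$ or $-1<t<0$. Accordingly it is a subinterval of $g^{n-1}\ell$ or of $g^{1-n}\ell$. This completes (a).

In (b), Corollary \ref{nocancel}(a) gives $m=\sigma g\ell$ for such a $\sigma$. As $g\ell$ lies on the same side of $[t,t+1]$ as the axis, $m\subset[t,t+1]$. For $m$ to cross $g^j\ell$ we need $N-1<t<j$, so $j=n$. The centre is not $O_n$, since that would give $y=x_{n-1}$.

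For (c), let $\sigma$ be the half-turn and put $Y=\sigma g^{n-1}\ell\cap g^n\ell$. Suppose that $Y$ is a centre. Then $g^{-n}Y$ and $g^{1-n}\sigma Y$ are centres on $\ell$. They are different, because an element mapping a line to a line crossing it has no fixed point in $\HH$. By (a), $\sigma Y$ is not on the base of the original triangle. So the new triangle is non-degenerate and lies in the same angle at $O_n$ as the original one. Its sides are shorter. Using (a) again, both centres therefore precede $O_{1-n}$, and lie at distance less than $T/2$ from it. This is impossible.

For (d), the line $\sigma g^n\ell$ is disjoint from $g^n\ell$ and meets $\ell$ beyond $O_n$. It is thus an interval $[e,f]$ with $n<e<N<f<N+n$. Applying $\sigma$ to $m\prec g^n\ell$ shows that $(g\ell,\sigma g^n\ell)$ has type $y$, so $f>N+1$. Put $m'=[e-1,f-1]$. Then $(\ell,m')$ has type $y$, and $m'$ lies in both $I(\ell,g^n\ell)$ and $I(\ell,\sigma g^n\ell)$. Hence $\sigma m'\in I(\ell,g^n\ell)$. Finally, $e-1<t$ gives $m'\not\subset m$. Also $e-1>1$ gives $m'\not\supset g\ell$, that is, $\sigma m'\not\subset m$.
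\end{proof}

\begin{lem}\label{sides}
We have $\Lambda(g^j)<T$ for $2\leq j\leq n$. Suppose that $x\neq y$ are arrows with squares, given by $g$ and $g'$, and that $g^i\ell=g'^j\ell$ crosses $\ell$, where $i,j\geq2$. Then $g^i\neq g'^j$, and the two axes lie on opposite sides of $\ell$.
\end{lem}

\begin{proof}
The triangle $(\ell,g\ell,g^j\ell)$ has perimeter $\Lambda=\Lambda(g^j)$. Its base $C$ is at most $T/2$, for otherwise sliding would contradict Lemma \ref{square}(a). If $\Lambda\geq T$, compose $g^j$ with a translation. Lemma \ref{trace} then gives $\Lambda-2C<\Lambda-T$, a contradiction.

If $g^i=g'^j$, then $g$ and $g'$ are different positive powers of one element, and one of $x,y$ lies in $\rr^2$. So the two elements are different, and they differ by a translation along $\ell$. Let $O$ be the crossing. The points $g^{-i}O$ and $g'^{-j}O$ are within distance less than $T$ of $O$, so they lie on opposite sides of $O$. This puts the axes on opposite sides of $\ell$.
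\end{proof}

\subsection*{Trefoils}

\begin{lem}\label{trefoil}
Let $x\neq y$ be arrows, and suppose there are triangles of types $(x,y;z)$ and $(y,x;z)$. Then $\Gamma\simeq\Z$, and $\ell$ covers the trefoil on a pair of pants $\HH/K$ with $\Gamma\subset K\subset G$. In particular, no triangle of any other type has two vertices with types in $\{x,y,z\}$.
\end{lem}

\begin{proof}
At first let $x\neq y$ be arbitrary types. Let $m,m'\in I(\ell,\ell')$ be the two middle lines. Choose $g,h\in G$ with
\begin{equation}\label{gh}
g(\ell,m)=(m',\ell'),\qquad h(\ell,m')=(m,\ell').
\end{equation}
The commutator $\kappa=h^{-1}g^{-1}hg$ is even and preserves $\ell$. We claim that one of the following holds.
\begin{enumerate}[(i),nosep]
\item The elements $g,h$ are different positive powers of an element with a strip. The two triangles are non-degenerate and lie in the same angle at the apex.
\item The group $K=\langle g,h\rangle$ uniformizes a pair of pants on which $\ell$ covers the trefoil. Our triangles are lifts of its two triangular faces, so they lie in opposite angles at each of the three vertices. Their perimeter is $T/2$.
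\end{enumerate}
If $\kappa=1$, then $g$ and $h$ lie in a cyclic group of hyperbolic elements. Were its generator to shift the grading, at most one of its elements $u$ would satisfy $\ell\prec u\ell$. So (i) holds.

If $\kappa\neq1$, then $K$ is not elementary. By the theorems of Kurosh, Grushko and Nielsen \cite{LS}, $K$ is $\Z*\Z$ or $\Z*\Z/2\Z$, and $\kappa^{\pm1}$ is conjugate to the commutator of a standard generating pair. On a one-holed torus this commutator is a simple curve. On an annulus with one orbifold point its geodesic has a single crossing, at that point. As $x$ and $z$ are different types, $\HH/K$ must be a pair of pants.

There the geodesic is the trefoil, obtained by doubling the billiard triangle that joins the three seams of a right-angled hexagon. Its only triangles are the two faces. They are mirror images, of some perimeter $\Lambda$, and each crossing cuts the trefoil into two halves of length $\Lambda$. Thus $2\Lambda\in T\Z$. Lemma \ref{trace} applies at all three vertices, with $\Lambda(u)=\Lambda$. It gives $\Lambda<3T/2$ and $\Lambda\neq T$. Hence $\Lambda=T/2$, and (ii) holds.

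Now let $x,y$ be arrows. Then (i) is impossible, since it puts $x$ or $y$ in $\rr^2$. None of $x,y,z$ is pinned, for otherwise we could change $g$, $h$ or $m'$ by a half-turn and violate (ii). If $\Gamma\simeq\Z$, then $\Gamma=\langle\kappa\rangle\subset K$. A triangle with two vertices of types in $\{x,y,z\}$ can then be moved so that it consists of $K$-translates of $\ell$, and we are done.

It remains to exclude $\Gamma=D_\infty$. In this case the centres on $\ell$ are spaced exactly $\Lambda$ apart. Moving by $\Lambda$ along the trefoil exchanges corresponding points of the two triangles. So the triangles have centres at corresponding interior points of two corresponding sides. Sliding both gives two smaller congruent triangles, with new types $v$ and $v'$ of equal angle. By the same symmetry, $v$ is pinned if and only if $v'$ is. So if $v\neq v'$, both are genuine.

Suppose the centres are on the bases. The new triangles have types $(x,y;v)$ and $(y,x;v')$. Their perimeter is less than $T/2$, so $v\neq v'$ by the claim. Then $x,y,v,v',z$ are five genuine types, which is too many.

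Suppose the centres are on legs. Up to exchanging $x$ and $y$, the new triangles have types $(x,v;z)$ and $(v',x;z)$, with $\theta_y<\theta_v<\theta_z$. They are degenerate, or lie in opposite angles at the apex. The claim excludes $v=v'\neq x$. As there are at most four genuine types, one of $v,v'$ equals $x$. One of the new triangles is then a square, and the other is its image under the half-turn of $\HH$ about the apex. Their middle lines differ by an element stabilizing $\ell$ or $\ell'$. By Corollary \ref{nocancel}(a) this element is that half-turn, so $z$ is pinned. This is a contradiction.
\end{proof}

\begin{lem}\label{key}
Let $x\neq y$ be arrows. Suppose that $x$ has a square, and that there is a triangle $(x,y;x_n)$ with $x_n$ genuine.
\begin{enumerate}[(a),nosep]
\item There is no triangle $(y,x;x_n)$.
\item If $n=2$, or in the far case, there is no triangle $(y,y;x_n)$.
\item In the far case there is a triangle $(y,y';x_n)$ with $y'$ genuine. If there is a ghost, there are triangles $(y,y';x_n)$ for two different types $y'$.
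\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{square}(b), $\Gamma$ contains a half-turn. So (a) follows from Lemma \ref{trefoil}.

(b) Consider the far case first, and let $m''\in I(\ell,g^n\ell)$ be the middle line of a square of $y$. By the mirror image of Lemma \ref{square}(b), $m$ is a subinterval of $m''$ in the strip of this square. By Lemma \ref{sides} the two strips lie on opposite sides, so $m''\subset m$ in the strip of $g$. Thus $m''$ differs from the lines $m'$ and $\sigma m'$ of Lemma \ref{square}(d). It lies in their $\Gamma$-orbit, so it differs from one of them by a non-trivial translation. This contradicts Corollary \ref{nocancel}(a).

In the near case with $n=2$, Lemma \ref{square}(c) gives $\theta_y>\theta_x$. If there were a triangle $(y,y;x_2)$, the mirror image situation, with $x$ and $y$ exchanged, would therefore be in the far case. We have just excluded that.

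(c) Use the lines $m'$ and $\sigma m'$. If there is a ghost, then neither $y$ nor $x_n$ is pinned. So the two lines are different, and by Corollary \ref{nocancel}(b) they give different second inputs.
\end{proof}

\section{The exceptional algebras}

We now finish the proof of Theorem \ref{main}. An exceptional algebra other than $k\times J$ is local, so an object realizing it is indecomposable. The case of $k\times J$ reduces to $J$. We use Corollary \ref{nocancel}(c) without comment.

\subsection*{(E1): $J$ and $J^+$}

Choose a genuine type $z$ occurring in the one-dimensional space $\rr^2$. Let $\beta$ be the bilinear form on $\rr$ given by the coefficient of $z$ in a product. Two arrows $x,y$ span a complement to its kernel. On their span, $\beta$ is congruent to a multiple of $\left(\begin{smallmatrix}1&1\\-1&0\end{smallmatrix}\right)$. So it is not symmetric, and its symmetric part has rank one.

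Up to relabelling and mirror image, $\beta(x,x)$ and $\beta(x,y)$ are non-zero. Since
\[ 4\beta(x,x)\beta(y,y)=(\beta(x,y)+\beta(y,x))^2, \]
one of $\beta(y,x)$ and $\beta(y,y)$ is non-zero as well. Lemma \ref{square}(b) gives $n=2$, and this contradicts Lemma \ref{key}(a) or (b).

\subsection*{(E2): Frobenius algebras with Hilbert function $(1,3,1)$}

At least three genuine types have non-zero products. Their angles are smaller than the angle of any type occurring in $\rr^2$. So $\rr^2$ is spanned by one type $z$, and the other three genuine types $a,b,c$ are arrows. A triangle with genuine inputs has output $z$ or $\omega$. The determinant of the product is non-zero, so after relabelling one of three cases occurs.

\smallskip\emph{There are squares of $a,b,c$ with output $z$.} Two of the three axes lie on the same side of $\ell$, contradicting Lemma \ref{sides}.

\smallskip\emph{There are triangles $(a,a;z)$, $(b,c;z)$ and $(c,b;z)$.} By Lemma \ref{trefoil}, $\Gamma\simeq\Z$, so there is no ghost. With $g,h$ as in \eqref{gh}, the elements $hg$ and $gh$ map $\ell$ to $\ell'$. They correspond to the two halves of the trefoil, so they are the only such elements $u$ with $\Lambda(u)<T$.

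Let $g_a$ give the square of $a$. By Lemma \ref{sides}, $u=g_a^2$ is one of these two elements, say $u=hg$. Then $(m,um)$ and $(g_a\ell,ug_a\ell)$ both have type $z$. So $m$ and $g_a\ell$ are intervals of equal length in the strip of $u$. Two different intervals of equal length in $I(\ell,\ell')$ cross. This gives a chain with three steps, so $\rr^3\neq0$, a contradiction.

\smallskip\emph{There are triangles $(a,b;z)$, $(b,c;z)$ and $(c,a;z)$.} Let $m_{ab},m_{bc},m_{ca}\in I(\ell,\ell')$ be their middle lines. Choose $g_b\in G$ with $g_b(\ell,m_{bc})=(m_{ab},\ell')$, and choose $g_c,g_a$ cyclically. The product of $g_ag_b$, $g_bg_c$ and $g_cg_a$ is even, so one of the three is even. We may assume that $u=g_bg_c$ is even. Put $m=m_{ab}$ and $m'=m_{ca}$. Then $u\ell=\ell'$, and $(m,\ell',um')$ is a triangle of type $(b,c;z)$.

We first show that $m$ and $m'$ do not cross. If they did, their crossing would be an input of a triangle with an arrow as output, and so would be the ghost.
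\begin{itemize}[nosep]
\item If $m'\prec m$, we get a triangle $(\omega,b;a)$. It refines $(a,b;z)$ to a chain with steps $\omega,b,b$.
\item If $m\prec m'$, we get triangles $(\omega,a;b)$ and $(a,\omega;c)$. They refine $(b,c;z)$ to a chain with steps $\omega,a,a,\omega$.
\end{itemize}
In either case the square inside the chain has an output of angle less than $\theta_z$, so this output is $\omega$. The chain then contains a square of $\omega$, which is impossible.

So $m$ and $m'$ are nested in the strip of $u$. Up to mirror image, $m'\subset m$. Then $m\prec um'$ implies $m\prec um$, and $(m,\ell',um)$ is a triangle with inputs $b,a$. Its output is not $z$, by Lemma \ref{trefoil} and the existence of $(b,c;z)$. Hence the output is $\omega$, and $\Gamma=D_\infty$.

The points $Y=m\cap um$ and $u^{-1}Y$ are centres on $m$. If $\ell'$ met $m$ at or after $Y$, then $\ell$ would meet $m$ at or before $u^{-1}Y$. The base of $(\ell,m,\ell')$ would contain both centres, against Corollary \ref{nocancel}(a). So $\ell'$ meets $m$ before $Y$, while $um'\subset um$ meets it after $Y$. Sliding $(m,\ell',um')$ about $Y$ gives a triangle $(b,q;z)$ with $\theta_q>\theta_c$.

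Lemma \ref{trefoil} excludes $q=a$. If $q=b$, then Lemma \ref{square}(b) applies to the triangle $(b,c;z)$, and we are in the far case because $\theta_c<\theta_b$. Lemma \ref{key} then gives triangles $(c,y';z)$ for two different types $y'\notin\{b,c\}$, and one of these is $\omega$. The only other possibility is $q=\omega$. So in all cases there is a triangle $(\ell_0,\ell_1,\ell_2)$ of type $(p,\omega;z)$, with $p$ an arrow.

The set $I(\ell_1,\ell_2)$ contains a line $\lambda$ with inputs $b,a$. It also contains the image $\lambda^*\neq\lambda$ under the half-turn at $\ell_1\cap\ell_2$. The triangles $(\ell_0,\ell_1,\lambda)$ and $(\ell_0,\ell_1,\lambda^*)$ have inputs $p,b$ and outputs of angle less than $\theta_z$. So both have type $(p,b;\omega)$. By Corollary \ref{nocancel}(b), $p$ is pinned, a contradiction.

\subsection*{(E3): Hilbert function $(1,2,1,1)$}

By associativity, the product $\rr\times\rr\to\rr^2/\rr^3$ has the form $\phi\otimes\phi$ for a linear form $\phi$, and $x^3\neq0$ whenever $\phi(x)\neq0$. Choose a genuine type $x$ with $\phi(x)\neq0$. By Lemma \ref{square}(a), the types $x_2,x_3$ are genuine and span $\rr^2$. The fourth genuine type $y$ is an arrow. Lemma \ref{square}(b) excludes a triangle $(x,y;x_2)$. So $\phi(y)=0$, and $y$ annihilates $\rr^2$.

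If $A$ is not commutative, then up to mirror image there is a triangle $(x,y;x_3)$, and $n=3$. In the near case, Lemma \ref{square}(c) gives $x_2q\neq0$ for a genuine type $q\neq x$. In the far case, Lemma \ref{key} gives $yy'\neq0$ for a genuine type $y'\notin\{x,y\}$. Both are impossible.

\subsection*{(E4): Hilbert function $(1,2,2)$}

Order the genuine types $t_1,\ldots,t_4$ by angle. If $t_2$ occurs in no product, then $\rr^2=\langle t_3,t_4\rangle$. Otherwise $t_1^2$ is a multiple of $t_2$ by Lemma \ref{square}(a). Then $t_2$ annihilates $\rr$, so $t_3$ occurs in no product and $\rr^2=\langle t_2,t_4\rangle$. In either case the basis consists of two arrows $x,y$ and two types spanning $\rr^2$.

If $A$ is not monomial, at least three of $x^2,xy,yx,y^2$ are non-zero. So some type $z$ occurs in two of them. Up to symmetry there are three cases, which we exclude in order.

\smallskip\emph{The type $z$ occurs in $xy$ and $yx$.} Lemma \ref{trefoil} gives $x^2=y^2=0$, a contradiction.

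\smallskip\emph{The type $z$ occurs in $x^2$ and $xy$.} We use the notation of Lemma \ref{square}(b), with $n=2$. The far case is excluded by Lemma \ref{key}, as $\rr^3=0$. We show that $yx=y^2=0$ in the near case.

The triangle $\Delta=(\ell,m,g^2\ell)$ is obtained by sliding the square $\Delta_0=(\ell,g\ell,g^2\ell)$. The pair $(g^{-2}m,\ell)$ has type $y$, and its crossing $Y$ precedes $O_{-1}$. We claim that there is no centre on $[Y,O_1]$. By Lemma \ref{square}(a) and (c), there is none on $[O_{-1},O_1]$ or at $Y$. There is none at $O_{-2}$, since $O_2$ is not a centre. A centre strictly between $O_{-2}$ and $O_{-1}$ would give a triangle $(y,x;z)$, by the mirror image of Lemma \ref{square}(c), against Lemma \ref{key}(a).

Suppose that a centre lies strictly between $Y$ and $O_{-2}$. Then $\Delta$ and $\Delta_0$ lie in opposite angles at $O_2$, and the leg of $\Delta$ on $g^2\ell$ contains the centre of a half-turn $\tau$. Sliding gives a triangle $\Delta'=(\ell,\tau m,g^2\ell)$ of type $(q,y;z)$, with $\theta_q>\theta_x$. By Lemma \ref{key}(b), $q\neq y$, so $q=\omega$. Thus $\ell\cap\tau m$ is a centre. It lies between $O_1$ and $\sigma O_1$, so it is the centre of $\sigma$. Hence $\Delta'$ and $\Delta$ lie in opposite angles at $O_2$. It follows that $\tau\Delta'\subset\Delta$ and $\sigma\Delta\subset\Delta_0$, with bases contained in bases. The base of $\Delta_0$ then contains a centre, against Lemma \ref{square}(a). This proves the claim.

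Put $m_1=g^{-1}\sigma g^2\ell$, so that $(\ell,m_1)$ has type $y$. The half-turn $\sigma$ exchanges $0$ with $N$, and $t$ with $t+1$, where $1<t<2<N$. So one endpoint of $m_1$ lies in $(t-1,N-1)$, and the other lies outside $[-1,t]$. On the other hand, $g^{-2}m\subset[t-2,t-1]$. Therefore neither $m_1$ nor $g\ell=[1,N+1]$ crosses $g^{-2}m$, and both meet $\ell$ after $Y$. The line $m_1$ meets $\ell$ before $O_1$, because the base of $\Delta$ is shorter than that of $\Delta_0$.

By the claim, these two crossings with $\ell$ are the nearest to $Y$ in their $\Gamma$-orbits. Any triangle with inputs $y,x$ or $y,y$ could thus be slid to one formed by $g^{-2}m$, $\ell$ and one of $g\ell$, $m_1$. There is no such triangle, so $yx=y^2=0$. This is a contradiction.

\smallskip\emph{The type $z$ occurs in $x^2$ and $y^2$.} By Lemma \ref{sides}, $T<\infty$, and the segments $[O_{-2},O_2]$ of the two strips are adjacent on $\ell$ and have total length $T$.

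If $\Gamma=D_\infty$, one of these segments contains a centre. It is not an endpoint: if $z$ were pinned, a half-turn would put both axes on one side of $\ell$. By Lemma \ref{square}(a) and (c), or their mirror images, $z$ then occurs in $xy$ or $yx$. This is the previous case.

If $\Gamma\simeq\Z$, the midpoints of the two segments are $T/2$ apart. Reflect $\ell$ in one of them. Modulo $\Gamma$, this exchanges the incoming and outgoing crossings of type $x$, and likewise those of type $y$. So there is a triangle with inputs $x,y$ if and only if there is one with inputs $y,x$. Hence $xy$ and $yx$ are both non-zero. Neither involves $z$, by the previous case, so they share the other output. This is the first case.

\medskip
Together with Section \ref{constr}, this proves Theorem \ref{main}.\qed

\section{Further comments}

The hypothesis on the characteristic is needed. In characteristic 2, the basis $x,x+y$ identifies $J$ with $k[x,y]/(xy,x^2-y^2)$, which is one of the algebras constructed in \cite{Lek}.

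Orbifold points account for much of the work above, but by Theorem \ref{main} they produce no new algebra of rank $\leq5$. We do not know whether this remains true in higher rank.

We have not classified the realizable algebras of rank $\geq6$. Proposition \ref{model} does give one restriction in every rank. The representation $V$ depends on at most one scalar, so a realizable local algebra is defined over a field of transcendence degree at most 1 over the prime field. Over $\mathbb C$, a very general member of a family of local algebras with two or more moduli is therefore not realizable.

Finally, our obstructions use the $\Z$-grading and the absence of elliptic elements of order greater than 2. They say nothing about $\Z/2\Z$-graded Fukaya categories, where other orbifold points are available.

\end{document}
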